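\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\newcommand{\mbinom}[2]{\left(\kern-.3em\left(\genfrac{}{}{0pt}{}{#1}{#2}\right)\kern-.3em\right)}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Counting higher dimer covers by contraction]
{Counting Higher Dimer Covers on Snake Graphs by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Musiker, Ovenhouse, Schiffler and Zhang counted the $m$-dimer covers of the snake graph $\calG[a_1,\dots,a_n]$ by a product of $n$ matrices of size $m+1$. We give a short, self-contained proof of their theorem. Contracting vertices of degree two preserves $m$-dimer covers and turns the snake graph into a ladder with $a_i$ parallel rungs in position $i$. Sorting the covers of this ladder by their multiplicities on the rails gives the matrix product term by term.
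\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The perfect matchings of snake graphs give the Laurent expansions of cluster variables in cluster algebras from surfaces \cite{msw}. In \cite{cs}, a snake graph $\calG[a_1,\dots,a_n]$ was attached to each continued fraction $[a_1,\dots,a_n]$, in such a way that the numerator counts its perfect matchings. Double dimer covers of the same graphs later arose in super Teichm\"uller theory \cite{moz}. This led to the problem of counting \emph{$m$-dimer covers}, the multisets of edges that cover every vertex exactly $m$ times.

Musiker, Ovenhouse, Schiffler and Zhang solved the problem in \cite{mosz}. To state their result, write $\mbinom{a}{s}=\binom{a+s-1}{s}$ for the number of multisets of size $s$ drawn from $a$ objects, with $\mbinom{a}{s}=0$ for $s<0$. Define a matrix with rows and columns numbered from $0$ by
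\[
\Lambda^{(m)}(a)_{k,l}=\mbinom{a}{m-k-l},\qquad 0\le k,l\le m.
\]
For instance,
\[
\Lambda^{(1)}(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},
\qquad
\Lambda^{(2)}(a)=\begin{pmatrix}\binom{a+1}{2}&a&1\\a&1&0\\1&0&0\end{pmatrix}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{mosz}}]\label{thm:main}
For all positive integers $m$ and $a_1,\dots,a_n$, the top left entry of $\Lambda^{(m)}(a_1)\cdots\Lambda^{(m)}(a_n)$ counts the $m$-dimer covers of $\calG[a_1,\dots,a_n]$.
\end{theorem}

In \cite{mosz} the matrices are defined with the number of $s$-dimer covers of $\calG[a]$ in place of $\mbinom{a}{s}$. The case $n=1$ of Theorem~\ref{thm:main} shows that the two definitions agree.

The original proof has four stages. An induction identifies the matrix entries with weighted sums over a straight snake graph. A factorization into triangular matrices reduces the theorem to the case $a_1=a_n=1$. Dimer covers are then converted into $m$-lattice paths on a dual snake graph. Finally, these paths are projected to a zigzag graph and the fibers are counted. Burcroff, Ovenhouse, Schiffler and Zhang \cite[Theorem 2.1]{bosz} gave a shorter induction, with a statement depending on the parity of $n$. It counts $P$-partitions, and reaches dimer covers through two further bijections, by way of lattice paths. Kang and Lei \cite{kl} describe the entries of a $q$-deformed product in terms of height functions. Claussen and Ovenhouse \cite{co} count covers with varying vertex multiplicities by recurrences that add one tile at a time. A recurrence of that kind gives one matrix per tile, and the factors must still be grouped and multiplied out to obtain the matrices $\Lambda^{(m)}(a_i)$.

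In this paper, we prove Theorem~\ref{thm:main} with one local move and one direct count. The move is the contraction of a vertex of degree two. It turns $\calG[a_1,\dots,a_n]$ into a ladder with $a_i$ parallel rungs in position $i$. On the ladder, $\Lambda^{(m)}(a_i)_{k,l}$ is by definition the number of ways to use those rungs when the rails on their left have multiplicity $k$ and the rails on their right have multiplicity $l$. The proof needs no dual graph, lattice paths, $P$-partitions or height functions. It also uses no recurrence, matrix factorization, binomial identity or parity distinction.

The ingredients have appeared before. Contraction is a standard move for perfect matchings; see, for example, \cite[Section 2.3]{kp}. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{mmsv} contract a snake graph to the same ladder, for $m=1$, in their study of Alexander polynomials of links. Anderson, Elkin, Kelley, Ovenhouse and Wright \cite[Remark 7]{aekow} straighten snake graphs by contracting vertices and merging parallel edges, in order to compute edge statistics of higher dimers with matrix weights. Our count on the ladder is the usual transfer-matrix argument, and is a direct form of the recurrence in \cite[Lemma 3.9]{mosz}. What we add is the observation that contraction, with parallel edges kept distinct, is a bijection on $m$-dimer covers that replaces the rest of the original proof.

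Section~\ref{sec:recollections} contains the definitions, and Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:entries} we interpret the other entries of the matrix product.

\section{Recollections}\label{sec:recollections}

In this section we fix our conventions, which follow \cite{cs,mosz}.

\subsection{Snake graphs}

A \emph{snake graph} is a chain of squares $G_1,\dots,G_d$, called \emph{tiles}, in which $G_{j+1}$ lies directly north or east of $G_j$. As an abstract graph, it is obtained from $d$ disjoint $4$-cycles by gluing $G_j$ to $G_{j+1}$ along an edge $e_j$, for $1\le j<d$. Let $e_0$ be the south edge of $G_1$, and let $e_d$ be the north or the east edge of $G_d$. We call $e_0,\dots,e_d$ the \emph{rungs}.

Give signs to the edges so that, in every tile, the south and east edges have one sign and the north and west edges have the other. The sequence $e_0,\dots,e_d$ splits into maximal runs of constant sign, which we call \emph{blocks}. Then $\calG[a_1,\dots,a_n]$ is the snake graph, with its choice of $e_d$, whose blocks have sizes $a_1,\dots,a_n$. By convention, $\calG[1]$ is the single edge $e_0$.

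In the tile $G_j$, the rung $e_{j-1}$ is south or west, and the rung $e_j$ is north or east. Their signs agree exactly for the pairs (south, east) and (west, north). Hence:
\begin{equation}\label{eq:blocks}
\parbox{0.82\textwidth}{\itshape The two rungs of a tile share a vertex if they belong to the same block, and are opposite sides of the tile otherwise.}
\end{equation}

\subsection{$m$-dimer covers}

Our graphs are finite and bipartite. They may have parallel edges, which are always regarded as distinct. A multiset of edges \emph{covers a vertex $p$ times} if the multiplicities of the edges at that vertex add up to $p$. We write $\Omega_m(G)$ for the set of $m$-dimer covers of a graph $G$.

\section{Matrix Formula by Contraction to a Ladder}\label{sec:proof}

In this section we contract the snake graph to a ladder and count the covers there. Both graphs are shown in Figure~\ref{fig:ladder}.

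\begin{definition}
Let $v$ be a vertex of degree two in $G$, with distinct neighbors $x$ and $y$. The \emph{contraction} $G/v$ is obtained by deleting $v$ and its two edges and identifying $x$ with $y$. It is again bipartite.
\end{definition}

\begin{lemma}\label{lem:contract}
Forgetting the two edges at $v$ is a bijection $\Omega_m(G)\to\Omega_m(G/v)$.
\end{lemma}

\begin{proof}
Let $P$ be a multiset of edges of $G-v$ that covers each vertex other than $x,y$ exactly $m$ times. Suppose it covers $x$ and $y$ respectively $p$ and $q$ times. Then $P$ is an $m$-dimer cover of $G/v$ if and only if $p+q=m$.

To extend $P$ to an $m$-dimer cover of $G$, we must give $vx$ and $vy$ the multiplicities $m-p$ and $m-q$. These add up to $m$ if and only if $p+q=m$, and in that case both are nonnegative.
\end{proof}

\begin{definition}
The \emph{ladder} $\calH[a_1,\dots,a_n]$ consists of two disjoint paths $u_1\cdots u_n$ and $u'_1\cdots u'_n$, whose edges are called \emph{rails}, together with $a_i$ parallel \emph{rungs} joining $u_i$ to $u'_i$ for each $i$.
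\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,rung/.style={red,line width=1.6pt}]
\foreach \x/\y in {0/0,1/0,2/0,2/1,3/1,3/2,3/3,3/4}
  {\draw (\x,\y) rectangle +(1,1);}
\draw[rung] (0,0)--(1,0)--(1,1);
\draw[rung] (2,0)--(2,1)--(3,1)--(3,2)--(4,2);
\draw[rung] (3,3)--(4,3);
\draw[rung] (3,4)--(4,4)--(4,5);
\foreach \x/\y in {0/1,3/0,2/2,4/1,3/5}
  {\draw[fill=white] (\x,\y) circle (0.13);}
\node[below] at (0.5,0) {$e_0$};
\node[right] at (4,4.5) {$e_8$};
\draw[->] (5.3,2.5)--(6.7,2.5);
\begin{scope}[shift={(8,1.6)}]
\draw (0,0)--(6,0);
\draw (0,1.8)--(6,1.8);
\foreach \x/\b in {0/22,2/15,2/50,6/22}
  {\draw[rung] (\x,0) to[bend left=\b] (\x,1.8);
   \draw[rung] (\x,0) to[bend right=\b] (\x,1.8);}
\draw[rung] (4,0)--(4,1.8);
\foreach \x/\i in {0/1,2/2,4/3,6/4}
  {\fill (\x,0) circle (0.08);
   \fill (\x,1.8) circle (0.08);
   \node[above] at (\x,1.8) {$u_{\i}$};
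   \node[below] at (\x,0) {$u'_{\i}$};}
\end{scope}
\end{tikzpicture}
\caption{Contracting the five circled vertices of $\calG[2,4,1,2]$ gives $\calH[2,4,1,2]$. The rungs are thick and red.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
A sequence of contractions turns $\calG[a_1,\dots,a_n]$ into $\calH[a_1,\dots,a_n]$. The rungs of the $i$-th block become the rungs joining $u_i$ to $u'_i$.
\end{lemma}

\begin{proof}
Suppose the two rungs of $G_j$ meet at a corner. The opposite corner lies on neither rung, so it belongs to no other tile and has degree two. Contracting it replaces the $4$-cycle $G_j$ by the $2$-cycle formed by $e_{j-1}$ and $e_j$. The graph is still a chain of cycles glued along the rungs, so we may treat each such tile in turn.

By \eqref{eq:blocks}, the $a_i$ rungs of the $i$-th block are now parallel, while the last rung of each block and the first rung of the next remain opposite sides of a $4$-cycle. This graph is $\calH[a_1,\dots,a_n]$.
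\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas~\ref{lem:contract} and~\ref{lem:ladder}, it suffices to count the $m$-dimer covers of the ladder. Given a multiset of its edges, let $k_i$ and $k'_i$ be the multiplicities of the rails $u_iu_{i+1}$ and $u'_iu'_{i+1}$, and let $s_i$ be the total multiplicity of the rungs joining $u_i$ to $u'_i$. Put $k_0=k'_0=k_n=k'_n=0$. The multiset is an $m$-dimer cover if and only if
\[
k_{i-1}+s_i+k_i\;=\;m\;=\;k'_{i-1}+s_i+k'_i\qquad(1\le i\le n).
\]
Since $k_0=k'_0$, these equations say exactly that $k'_i=k_i$ and $s_i=m-k_{i-1}-k_i$ for all $i$. A cover is therefore a choice of $k_1,\dots,k_{n-1}\in\{0,\dots,m\}$ together with, for each $i$, a multiset of size $m-k_{i-1}-k_i$ drawn from $a_i$ rungs. The number of covers is
\begin{equation}\label{eq:sum}
\sum_{k_1,\dots,k_{n-1}=0}^{m}\ \prod_{i=1}^{n}\mbinom{a_i}{m-k_{i-1}-k_i}
=\bigl(\Lambda^{(m)}(a_1)\cdots\Lambda^{(m)}(a_n)\bigr)_{k_0,k_n},
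\end{equation}
where the equality is the definition of matrix multiplication. As $k_0=k_n=0$, this is the top left entry.
\end{proof}

\begin{example}
The graph $\calG[2,2]$ is a row of three tiles, and $\calH[2,2]$ is a square with two opposite sides doubled. For $m=2$, the rail multiplicities $k_1=0,1,2$ contribute $3^2$, $2^2$ and $1^2$ covers, for a total of $14$.
\end{example}

\section{Other Matrix Entries and Higher Continued Fractions}\label{sec:entries}

We close by reading off the companion results of \cite{mosz} from the same count. Let $X=\Lambda^{(m)}(a_1)\cdots\Lambda^{(m)}(a_n)$.

\begin{corollary}\label{cor:entries}
For $0\le k,l\le m$, the entry $X_{k,l}$ counts the $m$-dimer covers of $\calG[1,a_1,\dots,a_n,1]$ in which the first rung has multiplicity $m-k$ and the last rung has multiplicity $m-l$.
\end{corollary}

\begin{proof}
The contractions preserve the multiplicity of every rung, so we may work on $\calH[1,a_1,\dots,a_n,1]$. As above, opposite rails have equal multiplicities, which we now call $k_0,\dots,k_n$. The first and last rungs have multiplicities $m-k_0$ and $m-k_n$. The required number is thus \eqref{eq:sum} with $k_0=k$ and $k_n=l$.
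\end{proof}

\begin{remark}
If we record only the total $s_i$ for each set of parallel rungs, a cover of $\calH[a_1,\dots,a_n]$ becomes a cover of the straight snake graph $\calG[1,\dots,1]$. Each cover of the latter arises $\prod_i\mbinom{a_i}{s_i}$ times. These are the weights introduced in \cite[Definition 3.4]{mosz}. We therefore recover the weighted formula for the number of $m$-dimer covers in \cite[Theorem 4.9]{mosz}, and Corollary~\ref{cor:entries} becomes \cite[Theorem 3.8]{mosz}.
\end{remark}

The higher continued fraction $r_{m,m}(a_1,\dots,a_n)$ of \cite{mosz} is the ratio $X_{0,0}/X_{m,0}$.

\begin{corollary}[{\cite[Theorem 1.3]{mosz}}]
For $n\ge2$,
\[
r_{m,m}(a_1,\dots,a_n)=\frac{\#\Omega_m(\calG[a_1,\dots,a_n])}{\#\Omega_m(\calG[a_2,\dots,a_n])}.
\]
\end{corollary}

\begin{proof}
The last row of $\Lambda^{(m)}(a_1)$ is $(1,0,\dots,0)$, so $X_{m,0}$ is the top left entry of $\Lambda^{(m)}(a_2)\cdots\Lambda^{(m)}(a_n)$. Now apply Theorem~\ref{thm:main} to both products.
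\end{proof}

\begin{thebibliography}{10}

\bibitem{aekow}
N.~Anderson, M.~Elkin, E.~Kelley, N.~Ovenhouse, and K.~Wright,
\emph{Local statistics of the $M_n$-dimer model}, arXiv:2508.19224 (2025).

\bibitem{bosz}
A.~Burcroff, N.~Ovenhouse, R.~Schiffler, and S.~W. Zhang,
\emph{Higher $q$-continued fractions}, European J. Combin. \textbf{131} (2026), 104244; arXiv:2408.06902.

\bibitem{cs}
\.I.~\c{C}anak\c{c}{\i} and R.~Schiffler,
\emph{Cluster algebras and continued fractions}, Compos. Math. \textbf{154} (2018), no.~3, 565--593.

\bibitem{co}
A.~Claussen and N.~Ovenhouse,
\emph{Mixed dimer models for Euler and Catalan numbers}, arXiv:2503.11936 (2025).

\bibitem{kl}
W.~Kang and Y.~Lei,
\emph{Higher $q$-continued fractions and dimers on band graphs}, arXiv:2606.21923 (2026).

\bibitem{kp}
R.~Kenyon and R.~Pemantle,
\emph{Double-dimers, the Ising model and the hexahedron recurrence}, arXiv:1308.2998 (2013).

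\bibitem{mmsv}
K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett, and A.~Vidinas,
\emph{Dimer face polynomials in knot theory and cluster algebras}, arXiv:2408.11156 (2024).

\bibitem{mosz}
G.~Musiker, N.~Ovenhouse, R.~Schiffler, and S.~W. Zhang,
\emph{Higher dimer covers on snake graphs}, Algebr. Comb. \textbf{9} (2026), no.~1, 131--159; arXiv:2306.14389.

\bibitem{moz}
G.~Musiker, N.~Ovenhouse, and S.~W. Zhang,
\emph{Double dimer covers on snake graphs from super cluster expansions}, J. Algebra \textbf{608} (2022), 325--381.

\bibitem{msw}
G.~Musiker, R.~Schiffler, and L.~Williams,
\emph{Positivity for cluster algebras from surfaces}, Adv. Math. \textbf{227} (2011), no.~6, 2241--2308.

\end{thebibliography}
\end{document}
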